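\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\bC}{\mathbf C}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\calo}{\mathscr O}
\newcommand{\calm}{\mathscr M}
\newcommand{\caln}{\mathscr N}
\newcommand{\gota}{\mathfrak a}
\newcommand{\gotp}{\mathfrak p}
\newcommand{\hh}{\widehat h}
\DeclareMathOperator{\gl}{GL}
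\DeclareMathOperator{\pgl}{PGL}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\proofstep}[1]{\par\medskip\noindent\emph{#1.}}

\title[Linearisation at a special point]{Manin--Mumford and Andr\'e--Oort for Drinfeld modules by linearisation at a special point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G09, 11G50, 14G05}

\begin{document}

\begin{abstract}
We give short proofs of the Manin--Mumford theorem for a product of two Drinfeld modules of equal rank and, in odd characteristic, of the Andr\'e--Oort theorem for a product of two Drinfeld modular curves. In both cases the germ of the curve at one special point is shown to satisfy an equation $H(\mu_1w)=\mu_2H(w)$, and then to be a line. No counting theorem and no Ax--Lindemann theorem is used. The Manin--Mumford proof needs only linear algebra, the product formula and power series in one variable.
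\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\noindent\textbf{Special points as fixed points.}\quad
The origin of a Drinfeld module is fixed by multiplication by $T$, and a CM point of the Drinfeld upper half plane is fixed by a torus of rational M\"obius transformations. In a suitable local coordinate these maps are multiplications by scalars. If a germ of a curve $w_2=H(w_1)$ is stable under a pair of them, then
\begin{equation}\label{e:main}
H(\mu_1w)=\mu_2H(w),
\end{equation}
so $H$ is a monomial unless $\mu_1$ is a root of unity. We use this observation to reprove the main theorem of Binyamini, Novikov and Saettone \cite[Theorem~A]{bns}.

\medskip
\noindent\textbf{Main result.}\quad
Let $q$ be a power of a prime $p$. Put $A=\F_q[T]$, $F=\F_q(T)$ and $F_\infty=\F_q(\!(1/T)\!)$, and write $\C_\infty$ for the completed algebraic closure of $F_\infty$. We consider two structures on the plane $S=\A^2_{\C_\infty}$.
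\begin{itemize}
\item[(D)] $S$ is the product of two Drinfeld $A$-modules $\varphi,\psi$ over $\C_\infty$, of generic characteristic and of the same rank. The special points are the torsion points. The special subvarieties are the translates, by torsion points, of the connected algebraic subgroups stable under $A$.
\item[(H)] $S=Y(1)\times Y(1)$, with the two $j$-invariants as coordinates. The special points are those with both coordinates CM. The special subvarieties are these points, $S$ itself, the horizontal and vertical lines with CM constant coordinate, and the images $Y_0'(N)$ of the modular curves $Y_0(N)$, for $N\in A-\{0\}$.
\end{itemize}

\begin{thmA}
Let $S$ be as in {\rm(D)}, or as in {\rm(H)} with $q$ odd. The special points of an irreducible closed subvariety $V\subseteq S$ are Zariski dense in $V$ if and only if $V$ is special.
\end{thmA}

Only curves require an argument. In case~(D), an elementary height inequality shows that if $V$ has infinitely many torsion points, then the canonical heights of $y$, taken over \emph{all} $(x,y)\in V$ with $x$ torsion, have finite sum (Proposition~\ref{p:transfer}). Hence the germ $H$ of $V$, written in logarithmic coordinates, belongs to a group of power series which is stable under $H\mapsto TH$ and $H\mapsto H(Tz)$. All nonzero members of this group turn out to have the same order of vanishing $m$. Therefore $H(Tz)-T^mH(z)=0$, which is \eqref{e:main}.

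In case~(H), B\'ezout's theorem shows that a branch of a small Hecke correspondence carries the germ of the curve at a CM point to the germ at a Galois conjugate. After finitely many such steps one is back at the starting point, and the return map gives \eqref{e:main}.

\medskip
\noindent\textbf{Organization.}\quad
Section~2 contains the arithmetic: the height inequality for case~(D), and the classical facts on CM points for case~(H). Section~3 establishes one rigidity statement for each case and deduces Theorem~A, as Theorems~\ref{t:mm} and~\ref{t:ao}.

\medskip
\noindent\textbf{Comparison with the known proofs.}\quad
The proofs of case~(D) in \cite{bns} and \cite{saettone} have four ingredients: the block form of the rigid analytic Pila--Wilkie theorem \cite{bk}, an Ax--Lindemann theorem, a polynomial lower bound for Galois orbits of torsion points, and a specialization to a global field. None of the four occurs here. Nor do we substitute an equidistribution or open image theorem for them.

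For case~(H), the proof in \cite{bns} also needs estimates for the Taguchi height and a covering of the cusp. The more economical proof is that of Breuer \cite{breuer}, which follows Edixhoven \cite{edix}. We keep its arithmetic half, namely class numbers, a small split prime and B\'ezout's theorem. Its other half \cite[Section~2]{breuer} shows that a curve contained in its Hecke image is modular. This involves the Galois groups of modular coverings, the subgroups of $\mathrm{PSL}_2$ over finite fields, and the stabilizer in $\pgl_2(F_\infty)^2$ of an analytic component of the preimage of the curve. We replace that half by a comparison of coefficients in \eqref{e:main} and the short Lemma~\ref{l:mobius}. The classical results that we quote for case~(H) are stated in Section~\ref{s:modular}.

\medskip
\noindent\textbf{Earlier works.}\quad
The Manin--Mumford problem for Drinfeld modules was raised by Denis \cite{denis} and solved for powers of one module by Scanlon \cite{scanlon}, using model theory. Case~(H) is due to Breuer \cite{breuer}, for any number of factors. The method of \cite{bns} has been extended to pure uniformizable abelian Anderson modules in \cite{saettone} and to $Y(1)^n$ in \cite{bns2}. We do not recover these higher dimensional results, nor the Ax--Lindemann theorem of \cite{bns}.

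Several ideas below come from elsewhere. Lemma~\ref{l:zhang} is a weak form of Zhang's inequality between height and essential minimum \cite{zhang}, proved by the familiar computation of an arithmetic Hilbert function. Ghioca \cite{ghioca} proposed to approach Denis's problem through points of small height, conditionally on equidistribution statements. In characteristic zero, the transfer of smallness from one coordinate to the other is a known consequence of equidistribution \cite{bd,gny}. Ghioca, Nguyen and Ye \cite{gny} combine it with a local study of Julia sets going back to Levin \cite{levin}, and our treatment of case~(D) has the same outline. Letting the stabilizer of a point act on the germ of a Hecke stable variety is in the spirit of Chai's local stabilizer principle \cite[Theorem~9.5]{chaioort}. Finally, Lemma~\ref{l:mobius} is a standard commensurator argument; its choice of base point and its use of unipotent elements follow \cite[Section~3.1.2]{bns}.

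\medskip
\noindent\textbf{Notation and conventions.}\quad
We write $|\cdot|_\infty$ for the absolute value of $\C_\infty$, with $|T|_\infty=q$, and put $\log^+t=\log_q\max\{1,t\}$. A power series is \emph{convergent} if its radius of convergence is positive. Over a complete algebraically closed non-archimedean field we use freely the implicit function theorem and the following consequences of the Newton polygon. Roots of a nonzero polynomial vary continuously with its coefficients. A nonconstant power series converging on a closed disk has finitely many zeros there, and maps that disk onto a disk. For an entire series these image disks exhaust the field.

\section{Drinfeld modules}

\subsection{Products of Drinfeld modules}\label{s:products}

Let $\varphi,\psi$ be Drinfeld $A$-modules of generic characteristic over $\C_\infty$, of ranks $r$ and $s$. For now the ranks may differ. Thus $\varphi_T(X)=TX+g_1X^q+\dots+g_rX^{q^r}$ with $g_r\ne0$. For $a\neq0$ the additive polynomial $\varphi_a$ is separable of degree $q^{r\deg a}$, and we denote its kernel by $\varphi[a]$.

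\subsubsection{Weil height}
The coefficients of $\varphi$ and $\psi$ may be transcendental over $F$, so we enlarge the field of constants. Complete $T$ to a transcendence basis of $\C_\infty$ over $\F_q$, and let $k\subset\C_\infty$ be the algebraic closure of the field generated by the other members of the basis. Then $\C_\infty$ is an algebraic closure of $k(T)$.

Case~(D) is a purely algebraic statement. In treating it we therefore forget $|\cdot|_\infty$ and write $\K$ for the abstract field $\C_\infty$. Fix an extension $|\cdot|$ to $\K$ of the absolute value $q^{\deg_T}$ of $k(T)$, and let $\bC$ be the completion of $\K$. It is algebraically closed and contains $F_\infty$.

For $L/k(T)$ finite and $x\in L^n-\{0\}$, the projective height is
\[
h(x)=\frac1{[L:k(T)]}\sum_v\max_i\{-v(x_i)\},
\]
where $v$ runs over the normalized discrete valuations of $L/k$. The height of $x\in\K$ is that of $(1,x)$. The height of a nonzero polynomial is that of its vector of coefficients, and $h(fg)=h(f)+h(g)$ by Gauss's lemma. If $0\ne f\in L[Y]$ has roots $y_i$, listed with multiplicity, then
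\begin{equation}\label{e:roots}
\sum_ih(y_i)=h(f),\qquad \sum_i\log^+|y_i|\le[L:k(T)]\,h(f).
\end{equation}
For the inequality, take $f$ monic. All terms of the sum over $v$ are then nonnegative, and by Gauss's lemma the left-hand side is at most the term corresponding to $|\cdot|$.

The height of a linear subspace $U\subseteq\K^n$ is that of the wedge product of a basis. It is at most the sum of the heights of the basis vectors. Also $h(U)=h(U^\perp)$, since the Pl\"ucker coordinates of $U$ and $U^\perp$ agree up to order and sign.

\begin{lem}\label{l:zhang}
Let $G\in\K[X,Y]$ be irreducible of degree $d$. If $G$ has infinitely many zeros $(x,y)$ with $h(x)+h(y)\le c$, then $h(G)\le2cd$.
\end{lem}

\begin{proof}
Let $N\ge d$, and let $U$ consist of the multiples of $G$ in the space of polynomials of degree at most $N$. It has dimension $\binom{N-d+2}2$ and codimension at most $d(N+1)$. A polynomial vanishing at all the given zeros is a multiple of $G$. Hence $U^\perp$ is spanned by the vectors $(x^iy^j)_{i+j\le N}$ attached to these zeros. Each has height at most $cN$, so
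\[
h(U)=h(U^\perp)\le cdN(N+1).
\]
On the other hand, the $X^iY^jG$ with $i+j\le N-d$ form a basis of $U$. Given $v$, scale $G$ so that it is $v$-integral with nonzero reduction. The basis then remains independent after reduction, so its wedge product is $v$-integral with nonzero reduction as well. It follows that $h(U)=\binom{N-d+2}2h(G)$. Let $N\to\infty$.
\end{proof}

\subsubsection{Canonical heights}
The function $h\circ\varphi_T-q^rh$ is bounded on $\K$, and $\log^+|\varphi_T|-q^r\log^+|\cdot|$ is bounded on $\bC$. By Tate's telescoping argument, the limits
\[
\hh_\varphi(x)=\lim_{n\to\infty}q^{-rn}h(\varphi_{T^n}(x)),\qquad
\lambda_\varphi(x)=\lim_{n\to\infty}q^{-rn}\log^+|\varphi_{T^n}(x)|
\]
exist uniformly on $\K$ and on $\bC$ respectively. They differ from $h$ and $\log^+|\cdot|$ by bounded functions, and composition with $\varphi_T$ multiplies them by $q^r$. The function $\lambda_\varphi$ is continuous. The function $\hh_\varphi$ vanishes on torsion points and inherits from $h$ the inequality
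\begin{equation}\label{e:triangle}
\hh_\varphi(x\pm y)\le\hh_\varphi(x)+\hh_\varphi(y).
\end{equation}
In particular $\hh_\varphi(\varphi_a(x))\ll_a\hh_\varphi(x)$ for every $a\in A$.

\subsubsection{Rigid analytic uniformisation}
Drinfeld's uniformisation is usually stated over $\C_\infty$; see \cite[Section~4.6]{goss}. We recall the argument, since we need it over $\bC$.

\begin{lem}\label{l:exp}
There is an entire $\F_q$-linear series $e_\varphi(z)=z+\cdots$ over $\bC$ such that $e_\varphi(az)=\varphi_a(e_\varphi(z))$ for all $a\in A$. Its kernel $\Lambda_\varphi$ spans an $F_\infty$-space $E_\varphi$ of dimension $r$. If $\lambda_\varphi(e_\varphi(z))=0$, then $z\in E_\varphi$.
\end{lem}

\begin{proof}
For $e_\varphi=\sum e_nz^{q^n}$ with $e_0=1$, the equation $e_\varphi(Tz)=\varphi_T(e_\varphi(z))$ is the recursion $(T^{q^n}-T)e_n=\sum_{i\ge1}g_ie_{n-i}^{q^i}$. After rescaling the coordinate we have $|g_i|\le1$, hence $|e_n|\le1$. So $e_\varphi$ converges near $0$, and then everywhere by its functional equation.

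The map $z\mapsto e_\varphi(z/T)$ identifies $\Lambda_\varphi/T\Lambda_\varphi$ with $\varphi[T]$, which has $q^r$ elements. Take a disk about $0$ containing representatives of all these classes. Repeated division by $T$ shows that the finitely many elements of $\Lambda_\varphi$ in this disk generate it. So $\Lambda_\varphi$ is free of rank $r$. A basis of $E_\varphi$ chosen in $\Lambda_\varphi$ generates a submodule of finite index, because all cosets have representatives in one disk. Hence $\dim E_\varphi=r$.

If $\lambda_\varphi(e_\varphi(z))=0$, the sequence $e_\varphi(T^nz)$ is bounded, so it lies in the image of a disk. Thus $T^nz$ stays within bounded distance of $\Lambda_\varphi$. Therefore $z$ lies in the closure of $F\Lambda_\varphi$, which is $E_\varphi$.
\end{proof}

The points of $e_\varphi(F\Lambda_\varphi)$ are torsion. In particular $0$, and hence every torsion point, is a limit of distinct torsion points.

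\subsubsection{Curves with small points}
Call an irreducible curve $V\subset\A^2_\K$ \emph{small} if, for every $\varepsilon>0$, it has infinitely many points with $\hh_\varphi(x)+\hh_\psi(y)<\varepsilon$. A curve with infinitely many torsion points is small.

\begin{prop}\label{p:transfer}
Let $V$ be small and not vertical, and let $\Sigma$ be the set of $(x,y)\in V(\K)$ such that $x$ is torsion. Then
\begin{enumerate}
\item[(i)] $\sum_{(x,y)\in\Sigma}\hh_\psi(y)<\infty$;
\item[(ii)] $\lambda_\psi(y)=0$ for every $(x,y)\in\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f$ be an irreducible equation of $V$, of degree $d$. Let $L/k(T)$ be a finite extension containing the coefficients of $f$, $\varphi_T$ and $\psi_T$. For $a,b\in A-\{0\}$, define a polynomial $R$ by
\begin{equation}\label{e:norm}
R\bigl(\varphi_a(X),\psi_b(Y)\bigr)=\prod_{\xi\in\varphi[a]}\ \prod_{\eta\in\psi[b]}f(X+\xi,Y+\eta).
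\end{equation}
This is possible because the product is invariant under translation by $\varphi[a]\times\psi[b]$. Torsion points are separable over $L$, so Galois invariance gives $R\in L[X,Y]$. Comparing degrees gives $\deg_XR\le d|b|^s$ and $\deg_YR\le d|a|^r$.

The zero set of $R$ is the irreducible curve $(\varphi_a\times\psi_b)(V)$, which is again small. It therefore has infinitely many points with $h(x)+h(y)\le c$, where $c$ depends only on $\varphi$ and $\psi$. As $R$ is a power of an irreducible polynomial over $\K$, Lemma~\ref{l:zhang} yields
\begin{equation}\label{e:heightR}
h(R)\le2c\deg R\le2cd\,(|a|^r+|b|^s).
\end{equation}

The polynomial $\prod_{\xi\in\varphi[a]}f(\xi,Y)$ is nonzero, since $V$ is not vertical. Let $y_i$ be its roots, with multiplicity. Setting $X=0$ in \eqref{e:norm} shows that $R(0,Y)$ is a nonzero constant times $\prod_i(Y-\psi_b(y_i))$. Its coefficients are among those of $R$, so its height is at most $h(R)$. Apply \eqref{e:roots} and \eqref{e:heightR} with $b=T^n$, divide by $q^{sn}$, and let $n\to\infty$ with $a$ fixed. We obtain
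\[
\sum_i\hh_\psi(y_i)\le2cd,\qquad \sum_i\lambda_\psi(y_i)\le2cd\,[L:k(T)].
\]
These bounds do not depend on $a$. This proves (i), and also that $\sum_\Sigma\lambda_\psi(y)<\infty$.

Now let $(x,y)\in\Sigma$, and choose distinct torsion points $x_n\to x$. Since $f(x,Y)\neq0$, continuity of roots gives points $(x_n,y_n)\in\Sigma$, for $n$ large, with $y_n\to y$. The convergence of the last sum forces $\lambda_\psi(y_n)\to0$, and (ii) follows by continuity.
\end{proof}

\subsection{Drinfeld modular curves}\label{s:modular}

Here $q$ is odd, and $\C_\infty$ carries its usual absolute value.

\subsubsection{The $j$-invariant}
Put $\Omega=\p^1(\C_\infty)-\p^1(F_\infty)$ and $\Gamma=\pgl_2(A)$, and let $\Lambda_z=Az+A$ for $z\in\Omega$. The $j$-invariant classifies lattices of rank $2$ up to homothety. The function $j(z)=j(\Lambda_z)$ is holomorphic and maps $\Omega$ onto $\C_\infty$. Its fibers are the $\Gamma$-orbits, and it is a local isomorphism wherever $j(z)\ne0$; see \cite{gekeler}. We write $\bj=j\times j$. The curves $Y_0'(N)$ are the images of the maps $z\mapsto(j(z),j(\delta z))$ with $\delta\in\pgl_2(F)$.

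For $g\in\gl_2(F)$ with bottom row $(c,d)$, put $J(g,z)=cz+d$, so that
\[
J(g'g,z)=J(g',gz)J(g,z).
\]
If $g\in\gl_2(A)$, then $J(g,z)\Lambda_{gz}=\Lambda_z$. For a prime $P\in A$, the sublattices of $\Lambda_z$ with quotient $A/P$ are the $J(g,z)\Lambda_{gz}$, where $g$ runs over a set $\Delta_P$ of $|P|_\infty+1$ matrices independent of $z$. The modular polynomial $\Phi_P\in A[X,Y]$ has degree $|P|_\infty+1$ in each variable and satisfies \cite{bae}
\begin{equation}\label{e:modpoly}
\Phi_P(j(z),Y)=\prod_{g\in\Delta_P}\bigl(Y-j(gz)\bigr).
\end{equation}

We also use two general facts. By B\'ezout's theorem, the number of isolated points of an intersection of hypersurfaces is at most the product of their degrees \cite[Example~12.3.1]{fulton}. A nonzero holomorphic function on a connected affinoid of $\p^1$, that is, on the complement of finitely many disjoint open disks, has finitely many zeros \cite[Section~2.2]{fvdp}.

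\subsubsection{CM Drinfeld modules}
For the following facts see \cite{hayes,gekelercm} and the summary in \cite[Section~1.1]{breuer}. The value $j(z)$ is CM exactly when $K=F(z)$ is quadratic over $F$. Then $K$ has a single place above $\infty$, and $\Lambda_z$ is an invertible fractional ideal of an order $\calo=A[\sqrt D]$ of $K$, with $D\in A$. The extension $K(j(z))/K$ is abelian of degree $\#\pic(\calo)$. It is unramified at each prime $\gotp$ of $\calo$ not dividing $D$, and for every invertible fractional ideal $\gota$,
\begin{equation}\label{e:cm}
\operatorname{Frob}_\gotp\bigl(j(\gota)\bigr)=j(\gotp^{-1}\gota).
\end{equation}
For every $\varepsilon>0$ one has the class number estimate \cite[Section~3.1]{breuer}
\begin{equation}\label{e:siegel}
|D|_\infty^{1/2-\varepsilon}\ll_{q,\varepsilon}\#\pic(\calo)\ll_{q,\varepsilon}|D|_\infty^{1/2+\varepsilon}.
\end{equation}

Lastly, let $\chi$ be the quadratic character of $\F_{q^n}$. Weil's bound \cite[Theorem~5.41]{ln} says that $\bigl|\sum_{\theta\in\F_{q^n}}\chi(D(\theta))\bigr|\le q^{n/2}\deg D$, unless $D\in A$ is a constant times a square.

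\begin{lem}\label{l:prime}
Let $D_1,D_2\in A-\{0\}$ and $\ell=1+\deg(D_1D_2)$. There is a prime $P$ with $|P|_\infty\le(14q\ell)^2$ modulo which $D_1$ and $D_2$ are nonzero squares.
\end{lem}

\begin{proof}
Let $n$ be the least even integer with $q^{n/2}>14\ell$. Elements of $\F_q$ are squares in $\F_{q^n}$, so the character sum is nonnegative in the case excluded from Weil's bound. Hence
\[
\sum_{\theta\in\F_{q^n}}\bigl(1+\chi(D_1(\theta))\bigr)\bigl(1+\chi(D_2(\theta))\bigr)\ge q^n-2\ell q^{n/2}>4\,(2q^{n/2}+\ell).
\]
Each term is at most $4$. At most $2q^{n/2}$ elements fail to generate $\F_{q^n}$ over $\F_q$, and at most $\ell$ are roots of $D_1D_2$. So some other $\theta$ has a positive term. Take $P$ to be its minimal polynomial.
\end{proof}

\section{Linearisation at a special point}

\subsection{Rigidity of germs}

\subsubsection{The linear case}
We use the notation of Section~\ref{s:products}. Let $\calm$ be the set of convergent series $H\in z\,\bC[\![z]\!]$ such that
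\begin{enumerate}
\item[(a)] the series $e_\psi\circ H$ is algebraic over $\K(e_\varphi)$;
\item[(b)] $\hh_\psi\bigl(e_\psi(H(z))\bigr)\to0$ as $z\to0$ in $F\Lambda_\varphi$.
\end{enumerate}
By (a), the points $(e_\varphi(z),e_\psi(H(z)))$ with $z$ near $0$ lie on an irreducible curve $V_H$ defined over $\K$, which is not vertical. For $z\in F\Lambda_\varphi$ the first coordinate is torsion, so both coordinates lie in $\K$ and (b) makes sense. By (b), the curve $V_H$ is small.

The set $\calm$ is an additive group, by \eqref{e:triangle} and the additivity of $e_\psi$. The functional equations of $e_\varphi$ and $e_\psi$ show that it is stable under $H(z)\mapsto H(Tz)$ and under $H\mapsto TH$.

\begin{prop}\label{p:monomial}
Every nonzero $H\in\calm$ is a monomial $cz^m$, and for all $z\in\bC$,
\begin{equation}\label{e:periods}
z\in F\Lambda_\varphi\ \Longrightarrow\ H(z)\in E_\psi,
\qquad
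H(z)\in F\Lambda_\psi\ \Longrightarrow\ z\in E_\varphi.
\end{equation}
\end{prop}

\begin{proof}
The small curve $V_H$ is neither vertical nor horizontal. So Proposition~\ref{p:transfer}(ii) applies to it with the coordinates in either order. Together with Lemma~\ref{l:exp}, this gives \eqref{e:periods} for $z$ near $0$.

Let $\caln_\varphi$ be the set of absolute values of the nonzero elements of $E_\varphi$. By density, all of them are attained on $F\Lambda_\varphi$. Elements whose absolute values are distinct modulo $q^\Z$ are independent over $F_\infty$. Hence $\caln_\varphi$ is the union of a finite number $\nu_\varphi\ge1$ of cosets of $q^\Z$. Define $\caln_\psi$ and $\nu_\psi$ in the same way.

Let $cz^m$ be the lowest term of $H$. For small $\rho\in q^\Z$, the series $H$ maps the disk $|z|\le\rho$ onto the disk of radius $\rho'=|c|\rho^m$, and $|H(z)|=|c||z|^m$ there. By \eqref{e:periods}, the map $t\mapsto|c|t^m$ is therefore a bijection
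\[
\caln_\varphi\cap(q^{-1}\rho,\rho]\longrightarrow\caln_\psi\cap(q^{-m}\rho',\rho'].
\]
Thus $\nu_\varphi=m\nu_\psi$. In particular, all nonzero members of $\calm$ have the same order $m$ at the origin.

Write $H=\sum c_iz^i$. The series
\[
H(Tz)-T^mH(z)=\sum_ic_i(T^i-T^m)z^i
\]
belongs to $\calm$ and has no term in $z^m$, so it is zero. Hence $H=cz^m$. Replacing $z$ by $z/T^n$ now extends \eqref{e:periods} to all of $\bC$.
\end{proof}

\subsubsection{The hyperbolic case}
We use the notation of Section~\ref{s:modular}.

\begin{lem}\label{l:mobius}
Let $G\in\C_\infty[X,Y]$ define a curve with no vertical component, and let $\delta\in\pgl_2(\C_\infty)$. If $G(j(z),j(\delta z))=0$ on some disk in $\Omega\cap\delta^{-1}\Omega$, then $\delta\in\pgl_2(F)$.
\end{lem}

\begin{proof}
The set $\Omega\cap\delta^{-1}\Omega$ is the complement of a compact subset of $\p^1(\C_\infty)$, so it is an increasing union of connected affinoids. The identity therefore holds on all of it.

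Let $M$ be the field generated over $F_\infty$ by the entries of a matrix for $\delta$. As $M/F_\infty$ is finitely generated, $M\cap\overline{\F}_q$ is finite, and we can pick $\zeta\in\overline\F_q$ of degree $3$ over $M$. Then $\Gamma\zeta\subset\Omega\cap\delta^{-1}\Omega$, and $\zeta$ has trivial stabilizer in $\pgl_2(M)$. For $\gamma\in\Gamma$, the value $j(\delta\gamma\zeta)$ is a root of the nonzero polynomial $G(j(\zeta),Y)$. So the points $\delta\gamma\zeta$ fall into finitely many $\Gamma$-orbits, and hence there are finitely many cosets $\Gamma\delta\gamma$. In other words, $\Gamma\cap\delta^{-1}\Gamma\delta$ has finite index in $\Gamma$.

Let $t\in\{0,1,\infty\}$. A conjugate in $\Gamma$ of the infinite group of translations by $A$ fixes $t$, and some nontrivial element $\gamma$ of this conjugate lies in $\delta^{-1}\Gamma\delta$. Then $\delta t$ is the only fixed point of $\delta\gamma\delta^{-1}\in\Gamma$. It is thus a double root of a nonzero binary quadratic form over $F$, and lies in $\p^1(F)$ because $q$ is odd. Since $\delta$ sends $0,1,\infty$ into $\p^1(F)$, it belongs to $\pgl_2(F)$.
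\end{proof}

\subsection{Andr\'e--Oort--Manin--Mumford}

In both cases each factor of $S$ has infinitely many special points, and a point of $S$ is special exactly when both its coordinates are. Theorem~A is therefore clear for points, for $S$, and for horizontal and vertical lines. It remains to treat the other curves.

\subsubsection{Manin--Mumford for two Drinfeld modules}

\begin{thm}\label{t:mm}
In case {\rm(D)}, let $V\subset S$ be an irreducible curve, neither horizontal nor vertical. Then $V$ has infinitely many torsion points if and only if it is special.
\end{thm}

\begin{proof}
Suppose that $V$ is special. After a torsion translation it is an $A$-stable algebraic subgroup. Its first projection is a surjective map of $A$-modules with finite kernel, so every point above a torsion point is torsion.

Conversely, suppose that $V$ has infinitely many torsion points.

\proofstep{Choice of the base point}
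Let $f$ be an irreducible equation of $V$. It is not a $p$-th power, so after exchanging the factors we may assume $\partial_Yf\ne0$. Write $f=f_1(X^m,Y)$, where $m\ge1$ is a power of $p$ and $\partial_Xf_1\ne0$. The nonzero polynomials $\partial_Yf$ and $(\partial_Xf_1)(X^m,Y)$ have smaller degree than $f$, so they have finitely many zeros on $V$. Choose a torsion point of $V$ where neither vanishes, and translate it to the origin. This preserves the shape of $f$, since $(X+x_0)^m=X^m+x_0^m$.

By the implicit function theorem for $f_1$, near the origin $V(\bC)$ is the graph of a convergent series of order exactly $m$. The exponentials are invertible near $0$, so there is a convergent series $H$ of order $m$ with
\begin{equation}\label{e:branch}
f\bigl(e_\varphi(z),e_\psi(H(z))\bigr)=0.
\end{equation}

\proofstep{The germ is a line}
The curve $V$ is small. By Proposition~\ref{p:transfer}(i), for each $\varepsilon>0$ only finitely many of its points have $x$ torsion and $\hh_\psi(y)\ge\varepsilon$. Hence $H\in\calm$, and Proposition~\ref{p:monomial} gives $H=cz^m$.

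Since $m$ is a power of $p$, the map $H$ is an additive homeomorphism of $\bC$. Taking closures in \eqref{e:periods}, we get $H(E_\varphi)=E_\psi$. So $E_\psi$ has dimension $r$ over the field $\F_q(\!(T^{-m})\!)$ of $m$-th powers in $F_\infty$. As $F_\infty$ has degree $m$ over that field,
\begin{equation}\label{e:ranks}
r=ms.
\end{equation}
The ranks are equal, so $m=1$.

\proofstep{Conclusion}
The left-hand side of \eqref{e:branch} is now an entire series. Thus $V(\bC)$ contains the infinite $A$-module $\{(e_\varphi(z),e_\psi(cz)):z\in\bC\}$. Being an irreducible curve, $V$ is the Zariski closure of this module, so it is an $A$-stable algebraic subgroup.
\end{proof}

\begin{rmk}
The equality of ranks was used only after \eqref{e:ranks}. So if $r/s$ is not an integral power of $p$, every irreducible curve with infinitely many torsion points is horizontal or vertical. The curve $y=x^q$ of \cite[Example~3.5]{bns} realizes \eqref{e:ranks} with $r=m=q$ and $s=1$.
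\end{rmk}

\subsubsection{Andr\'e--Oort for two Drinfeld modular curves}

\begin{thm}\label{t:ao}
In case {\rm(H)} with $q$ odd, let $V\subset S$ be an irreducible curve, neither horizontal nor vertical. Then $V$ has infinitely many CM points if and only if $V=Y_0'(N)$ for some $N$.
\end{thm}

\begin{proof}
The group $\pgl_2(F)$ preserves the quadratic points of $\Omega$, so $Y_0'(N)$ has infinitely many CM points.

Conversely, suppose that $V$ has infinitely many CM points. They are separable over $F$, so $V$ is defined over $F^{\mathrm{sep}}$. Let $Z$ be the union of its Galois conjugates, let $G\in F[X,Y]$ be a squarefree equation of $Z$, and put $d=\deg G$. No component of $Z$ is horizontal or vertical. After exchanging the coordinates we may assume that the irreducible equation of $V$ has nonzero $Y$-derivative. Then $\partial_YG$ does not vanish identically on $V$.

Call $x\in Z$ \emph{regular} if $x_1x_2\,\partial_YG(x)\ne0$. This condition is Galois invariant and excludes only finitely many points of $V$. If $\bj(z)$ is regular, then near $z$ the set $\widetilde Z=\bj^{-1}(Z)$ is the graph of a nonconstant convergent series in the first coordinate.

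\proofstep{Choice of a CM point and of a prime}
Let $x$ run over the regular CM points of $V$. Let $\calo_i=A[\sqrt{D_i}]$ be the order attached to $x_i$, and put $B=[F(x):F]$. Since $[F(x):F(x_i)]\le d$, we have
\[
\#\pic(\calo_i)\le B\le2d\,\#\pic(\calo_i)\qquad(i=1,2).
\]
Only finitely many CM points have both $|D_i|_\infty$ below a given bound. So \eqref{e:siegel} shows that $B\to\infty$ and that $|D_i|_\infty=B^{2+o(1)}$ for both $i$. Lemma~\ref{l:prime} provides a prime $P\nmid D_1D_2$, split in both orders, with $|P|_\infty\ll(\log B)^2$. We can therefore fix $x$ and $P$ such that
\begin{equation}\label{e:choice}
B>4d^2(|P|_\infty+1)^2,\qquad |D_i|_\infty>|P|_\infty^2\quad(i=1,2).
\end{equation}

Let $v$ be a valuation of $F^{\mathrm{sep}}$ above $P$, with $v(P)=1$. Write $P\calo_i=\gotp_i\bar\gotp_i$, where $\gotp_i$ lies below $v$. Let $\sigma\in\Gal(F^{\mathrm{sep}}/F)$ be the inverse of a Frobenius element at $v$. It fixes $\sqrt{D_1}$ and $\sqrt{D_2}$, and by \eqref{e:cm} it sends $j(\gota)$ to $j(\gotp_i\gota)$ for every invertible fractional $\calo_i$-ideal $\gota$.

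\proofstep{From one conjugate to the next}
Let $u=\sigma^lx$ for some $l$, and let $z=(z_1,z_2)\in\bj^{-1}(u)$. We claim that some $g=(g_1,g_2)\in\Delta_P^2$ maps a neighbourhood of $z$ in $\widetilde Z$ into $\widetilde Z$ and satisfies
\begin{equation}\label{e:step}
\bj(gz)=\sigma u,\qquad J(g_i,z_i)\Lambda_{g_iz_i}=\gotp_i\Lambda_{z_i}\quad(i=1,2).
\end{equation}

The point $(u,\sigma u)$ lies on the algebraic set
\[
W=\{(y,y')\in\A^2\times\A^2:\ G(y)=G(y')=\Phi_P(y_1,y_1')=\Phi_P(y_2,y_2')=0\},
\]
which is defined over $F$. If it were isolated in $W$, so would be all its conjugates, and there are at least $B$ of them. By B\'ezout's theorem and \eqref{e:choice}, this is impossible. Hence $(u,\sigma u)$ lies on a curve in $W$, and is a limit of other points $(y^{(n)},y'^{(n)})$ of $W$. The first projection of $W$ has finite fibers, so we may assume $y^{(n)}\ne u$.

Lift the $y^{(n)}$ to points $z^{(n)}\to z$ of $\widetilde Z$. By \eqref{e:modpoly}, after passing to a subsequence there is a single $g\in\Delta_P^2$ with $y'^{(n)}=\bj(gz^{(n)})$ for all $n$. In the limit, $\bj(gz)=\sigma u$. Near $z$, the restriction of $G\circ\bj\circ g$ to the graph $\widetilde Z$ is a convergent series in one variable whose zeros accumulate at $z_1$. It therefore vanishes identically, so $g$ maps a neighbourhood of $z$ in $\widetilde Z$ into $\widetilde Z$.

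It remains to identify the sublattice $J(g_i,z_i)\Lambda_{g_iz_i}$ of $\Lambda_{z_i}$. Its $j$-invariant is $\sigma u_i$, so it is homothetic to $\gotp_i\Lambda_{z_i}$. In particular it is an $\calo_i$-submodule, and its quotient is $A/P$. It is thus $\gotp_i\Lambda_{z_i}$ or $\bar\gotp_i\Lambda_{z_i}$. In the second case $\gotp_i$ and $\bar\gotp_i$ have the same class, so $\gotp_i^2=\beta\calo_i$ for some $\beta$. Then $|\beta|_\infty=|\bar\beta|_\infty=|P|_\infty$. Moreover $\beta\ne\bar\beta$, because $\gotp_i\ne\bar\gotp_i$. As $\beta-\bar\beta\in A\sqrt{D_i}$, we get $|D_i|_\infty\le|P|_\infty^2$, contrary to \eqref{e:choice}. This proves the claim.

\proofstep{The return map}
Fix $z\in\bj^{-1}(x)$ and $n\ge1$ with $\sigma^nx=x$. Apply the claim $n$ times in succession, starting from $z$, and then return to $z$ by an element of $\gl_2(A)^2$. The composite is a pair $g\in\gl_2(F)^2$ which fixes $z$ and maps the germ of $\widetilde Z$ at $z$ into itself. Put $\alpha_i=J(g_i,z_i)$. By \eqref{e:step} and the cocycle relation, $\alpha_i\Lambda_{z_i}=\gotp_i^n\Lambda_{z_i}$. Hence $\alpha_i\calo_i=\gotp_i^n$, and
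\begin{equation}\label{e:val}
v(\mu_1)=v(\mu_2)=-n,\qquad\text{where }\mu_i=\bar\alpha_i/\alpha_i.
\end{equation}

The matrix $g_i$ has eigenvectors $(z_i,1)$ and $(\bar z_i,1)$, with eigenvalues $\alpha_i$ and $\bar\alpha_i$. So it acts as multiplication by $\mu_i$ in the coordinate
\[
w_i=\frac{\zeta_i-z_i}{\zeta_i-\bar z_i},
\]
where $(\zeta_1,\zeta_2)$ denotes the variable point of $\Omega^2$.

\proofstep{The germ is a line}
In these coordinates the germ of $\widetilde Z$ is a graph $w_2=H(w_1)$, with $H=\sum_{m\ge1}c_mw^m\ne0$. Its invariance under $g$ says that
\[
H(\mu_1w)=\mu_2H(w).
\]
If $c_m\ne0$, then $\mu_1^m=\mu_2$, and \eqref{e:val} forces $m=1$. So the germ is the line $w_2=c_1w_1$. Equivalently, it is given by $\zeta_2=\delta\zeta_1$ for some $\delta\in\pgl_2(\C_\infty)$.

\proofstep{Conclusion}
By Lemma~\ref{l:mobius}, $\delta\in\pgl_2(F)$. Since $x$ is a smooth point of $Z$, the only component of $Z$ through $x$ is $V$. The infinitely many points $(j(\zeta),j(\delta\zeta))$ with $\zeta$ near $z_1$ therefore lie both on $V$ and on one curve $Y_0'(N)$. These two irreducible curves coincide.
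\end{proof}

\begin{thebibliography}{99}

\bibitem{bae} S.~Bae, \emph{On the modular equation for Drinfeld modules of rank 2}, J. Number Theory \textbf{42} (1992), 123--133.

\bibitem{bd} M.~Baker and L.~DeMarco, \emph{Preperiodic points and unlikely intersections}, Duke Math. J. \textbf{159} (2011), 1--29.

\bibitem{bk} G.~Binyamini and F.~Kato, \emph{Rational points of rigid-analytic sets: a Pila--Wilkie type theorem}, Algebra Number Theory \textbf{19} (2025).

\bibitem{bns} G.~Binyamini, D.~Novikov and F.~M.~Saettone, \emph{The Pila--Zannier strategy for Drinfeld modules and Drinfeld modular curves}, arXiv:2607.19952.

\bibitem{bns2} G.~Binyamini, D.~Novikov and F.~M.~Saettone, \emph{Ax--Schanuel for the Drinfeld $j$-function}, arXiv:2609.37595.

\bibitem{breuer} F.~Breuer, \emph{The Andr\'e--Oort conjecture for products of Drinfeld modular curves}, J. Reine Angew. Math. \textbf{579} (2005), 115--144; arXiv:math/0303038.

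\bibitem{chaioort} C.-L.~Chai and F.~Oort, \emph{Moduli of abelian varieties and $p$-divisible groups}, arXiv:math/0701479.

\bibitem{denis} L.~Denis, \emph{G\'eom\'etrie diophantienne sur les modules de Drinfeld}, in: The arithmetic of function fields, de Gruyter, 1992.

\bibitem{edix} B.~Edixhoven, \emph{Special points on the product of two modular curves}, Compositio Math. \textbf{114} (1998), 315--328.

\bibitem{fvdp} J.~Fresnel and M.~van der Put, \emph{Rigid analytic geometry and its applications}, Birkh\"auser, 2004.

\bibitem{fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{gekelercm} E.-U.~Gekeler, \emph{Zur Arithmetik von Drinfeld-Moduln}, Math. Ann. \textbf{262} (1983), 167--182.

\bibitem{gekeler} E.-U.~Gekeler, \emph{Drinfeld modular curves}, Lecture Notes in Math. 1231, Springer, 1986.

\bibitem{ghioca} D.~Ghioca, \emph{Equidistribution for torsion points of a Drinfeld module}, Math. Ann. \textbf{336} (2006), 841--865.

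\bibitem{gny} D.~Ghioca, K.~D.~Nguyen and H.~Ye, \emph{The dynamical Manin--Mumford conjecture and the dynamical Bogomolov conjecture for split rational maps}, J. Eur. Math. Soc. \textbf{21} (2019), 1571--1594.

\bibitem{goss} D.~Goss, \emph{Basic structures of function field arithmetic}, Springer, 1996.

\bibitem{hayes} D.~R.~Hayes, \emph{Explicit class field theory in global function fields}, in: Studies in algebra and number theory, Academic Press, 1979, 173--217.

\bibitem{levin} G.~M.~Levin, \emph{Symmetries on a Julia set}, Math. Notes \textbf{48} (1990), 1126--1131.

\bibitem{ln} R.~Lidl and H.~Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{saettone} F.~M.~Saettone, \emph{Manin--Mumford for Anderson modules}, arXiv:2612.42891.

\bibitem{scanlon} T.~Scanlon, \emph{Diophantine geometry of the torsion of a Drinfeld module}, J. Number Theory \textbf{97} (2002), 10--25.

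\bibitem{zhang} S.~Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

\end{thebibliography}

\end{document}
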